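\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\id}{\mathrm{id}}
\parskip\medskipamount

\title{Enumerating Hultman elements of the classical Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The indices of Schubert varieties defined by inclusions, enumerated by Albert and Brignall, are the Hultman elements of the symmetric group. We characterise the Hultman elements of type $D$, both structurally and as the elements whose Bruhat intervals are defined by incidence conditions. We then find the generating functions for Hultman elements in types $B/C$ and $D$, which completes their enumeration in all classical types.
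\end{abstract}

\section{Introduction}

The pattern class $\A=\Av(4231,35142,42513,351624)$ answers several questions about the Bruhat order. Gasharov and Reiner \cite{GR} found it as the set of indices of Schubert varieties defined by inclusions, and Sj\"ostrand \cite{Sj} as the set of permutations whose lower Bruhat interval consists of all the rook placements on their right hull. Hultman, Linusson, Shareshian and Sj\"ostrand \cite{HLSS} showed that the inversion arrangement of a permutation $w$ has at most $|[\id,w]|$ regions, with equality exactly when $w\in\A$. Albert and Brignall \cite{AB} described the simple permutations of $\A$ and computed its generating function. Ikeda \cite{Ik} later enumerated the larger class of permutations that index local complete intersections.

Inversion arrangements and Bruhat intervals exist in every finite reflection group. Hultman \cite{Hu} proved the inequality in that generality, and gave a criterion for equality in terms of distances in the Bruhat graph. Woo \cite{Wo} named the elements attaining equality \emph{Hultman elements}, and characterised them in the hyperoctahedral groups $B_n$. He suggested that a similar characterisation should be possible in type $D$, and raised the problem of finding a type $B$ analogue of the result of Albert and Brignall. For smooth and rationally smooth Schubert varieties, whose indices are all Hultman elements \cite{Hu}, the enumeration in every classical type is due to Richmond and Slofstra \cite{RS}.

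Here we settle both of these problems and also carry out the enumeration in type $D$. We show that an element of $D_n$ is a Hultman element if and only if its lower interval is an intersection of products of two maximal parabolic subgroups, a condition which in the symmetric group means ``defined by inclusions''. We also describe these elements explicitly (Theorem~\ref{thm:D}). The generating functions in types $B$ and $D$ (Theorem~\ref{thm:gf}) turn out to lie in $\mathbb{Q}(\sqrt{1-4x})$, and to have the same growth rate as that of $\A$.

\section{Terminology and methodology}

We use the language of patterns, intervals, inflations and skeletons as in \cite{AB}, and write $\oplus$ and $\ominus$ for sum and skew sum. However, $\le$ will denote the Bruhat order. A permutation $\pi$ is identified with its graph, which has a point in column $i$ and row $\pi(i)$ for each $i$. In each basis element of $\A$, the entries smaller than the first entry include an increasing pair. So we may always \emph{prepend} to a member of $\A$ an entry whose smaller entries form a decreasing sequence, without leaving $\A$.

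A \emph{cut} is a point $\xi$ of the plane lying in no row or column, two cuts being identified if no row or column separates them. Let $\nu_\pi(\xi)$ be the number of points of $\pi$ to the north-west (NW) of $\xi$. Then $\sigma\le\pi$ if and only if $\nu_\sigma\le\nu_\pi$ everywhere \cite[Theorem 2.1.5]{BB}. In particular, if $\sigma$ and $\pi$ agree outside a set $Z$ of columns, then $\sigma\le\pi$ if and only if $\sigma|_Z\le\pi|_Z$. Swapping the rows of two points that form an inversion reduces $\nu$ by one in the rectangle that they span, and changes it nowhere else.

The \emph{hull} of $\pi$ is the set of cells having a point of $\pi$ weakly to their NW and a point of $\pi$ weakly to their SE. Thus $\sigma$ lies in the hull if and only if, whenever $\pi$ has no point NW (respectively SE) of a cut, neither does $\sigma$. Every $\sigma\le\pi$ lies in the hull. The \emph{neighbours} of a cut are the points in the two columns and two rows adjacent to it. A cut is \emph{essential} if its neighbours on the left and below lie to its SW, and those on the right and above lie to its NE. We call an essential cut \emph{bad} if there are also points both to its NW and to its SE. Fulton \cite{Fu} showed that the inequality $\nu_\sigma\le\nu_\pi$ need only be checked at the essential cuts of $\pi$ (see \cite[Section 2.2]{Wo} for this formulation). Hence
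\begin{equation}\label{eq:fulton}
\text{if $\sigma$ lies in the hull of $\pi$, and $\nu_\sigma\le\nu_\pi$ at each bad cut of $\pi$, then $\sigma\le\pi$.}
\end{equation}
The theorem of Gasharov and Reiner \cite{GR} states that $\pi\in\A$ if and only if $\pi$ has no bad cut.

Now let $W$ be a finite reflection group. Its Bruhat graph has an edge $u\to ut$ whenever $t$ is the reflection in a positive root $\alpha$ and $u\alpha$ is positive, and the Bruhat order is the transitive closure. Write $\Mov(g)$ for the image of $g-1$. By Carter's lemma \cite{Ca}, the least number $\ell_T(g)$ of reflections with product $g$ is $\dim\Mov(g)$. The roots in a shortest factorisation lie in $\Mov(g)$, and multiplying $g$ by a reflection whose root lies in $\Mov(g)$ reduces $\ell_T$. Call a directed path from $u$ to $w$ a \emph{geodesic} if its length is $\ell_T(u^{-1}w)$. Hultman's criterion \cite{Hu} is that \emph{$w$ is a Hultman element if and only if there is a geodesic from every $u\le w$ to $w$}.

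We say that $w$ is \emph{defined by incidences} if $[\id,w]$ is an intersection of sets $W_JW_K$, where $W_J$ and $W_K$ are maximal standard parabolic subgroups (the empty intersection is $W$). In $S_n$ these sets are given by the conditions $u\{1,\dots,p\}\subseteq\{1,\dots,q\}$ and $u\{1,\dots,p\}\supseteq\{1,\dots,q\}$ of Gasharov and Reiner. We use the following linear form of the definition. For dominant vectors $\lambda,\mu$, the function $u\mapsto\langle\lambda,u\mu\rangle$ weakly decreases along edges, and it is standard that it attains its maximum exactly on the product $W_\lambda W_\mu$ of the stabilisers. Let $\F(w)$ be the set of elements that maximise each such function that is maximised by $w$. Then $[\id,w]\subseteq\F(w)$. Expanding $\lambda$ and $\mu$ in fundamental weights shows that equality holds if and only if $w$ is defined by incidences. Both this property and Hultman's are preserved by taking inverses.

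The group $B_n$ (which is also the Weyl group of type $C_n$) consists of the \emph{signed permutations}, that is, the permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$. It acts on $\mathbb{R}^n$ by $we_i=e_{w(i)}$, where $e_{-i}=-e_i$. The \emph{entries} of $w$ are $w(1),\dots,w(n)$, but cuts, hulls, $\le$ and membership of $\A$ refer to its graph of $2n$ points. The points $P$ and $-P$ are \emph{opposite}. Cuts between columns $\pm1$, or between rows $\pm1$, are regarded as lying on an axis. The number of negative entries equals the number of points in the NW quadrant, and its parity is the \emph{parity} of $w$. The even elements form $D_n$.

Call $w$ \emph{tidy} if its points in the NW quadrant form a decreasing sequence $P_1,\dots,P_k$, read from left to right. If $k\ge1$, let $\hat w$ be the permutation formed by $P_1$, $-P_1$ and the points of the NE quadrant. Its first point is $P_1$ and its least point is $-P_1$. When $k=1$ we move $P_1$ to column $0$ and $-P_1$ to row $0$. Then $w\mapsto\hat w$ is a bijection from the signed permutations with one negative entry to the permutations of $\{0,\dots,n\}$ not containing the point $(0,0)$.

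Finally, in any permutation, a point other than the first and the least is called
\begin{itemize}
\item \emph{inner} if it is below the first point and left of the least;
\item \emph{upper} if it is above the first point and left of the least;
\item \emph{right} if it is below the first point and right of the least.
\end{itemize}
Our strategy is to describe Hultman elements by permutations in or close to $\A$, with restrictions on these three kinds of point. We then count those permutations using the decomposition in \cite{AB}.

\section{Characterising Hultman elements in $B_n$ and $D_n$}

We begin with type $B$. Woo's theorem \cite{Wo} states that $w\in B_n$ is a Hultman element if and only if it has no bad cut, or has exactly one negative entry and no bad cut other than the origin. The first two propositions make these conditions explicit. Both are needed again in type $D$.

\begin{proposition}\label{prop:B}
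Let $w$ be a signed permutation with $k$ negative entries. If $w\in\A$, then the negative entries of $w$, or those of $w^{-1}$, are $-1,\dots,-k$ in some order. If the negative entries of $w$ are $-1,\dots,-k$ in some order, then $w\in\A$ if and only if the pattern of $0,w(1),\dots,w(n)$ lies in $\A$.
\end{proposition}

\begin{proof}
The case $k=0$ holds because $\A$ is closed under sums and reverse complement, so let $k\geq1$. Suppose that the entries of $w$ begin with exactly $i$ negative terms, and those of $w^{-1}$ with exactly $j$. Then the cut $(i+\frac12,j+\frac12)$ is essential, and it has $k-j$ points to its NW and $k-i$ to its SE. If $w\in\A$, it follows that $i=k$ or $j=k$, which is the first claim.

For the second, the given pattern is formed by the right half of $w$ and the point $P$ in row $k$. So it suffices to show that it has a bad cut if $w$ does. The left half of $w$ occupies rows $1,\dots,k$ and the rows below $-k$. Let $\xi$ be a bad cut of $w$, which by symmetry is weakly right of the vertical axis. The neighbour in the row above $\xi$ lies in the right half, and $\xi$ is above row $-k$ because it has a point to its SE. Therefore the neighbour in the row below $\xi$ is either $P$ or a point of the right half. If $\xi$ were on the axis, this neighbour would be $P$ and there would be no point NW of $\xi$. So $\xi$ is right of column $1$, and all its neighbours belong to the pattern. If any point of the left half is NW of $\xi$ then so is $P$, and hence $\xi$ is bad in the pattern.
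\end{proof}

\begin{proposition}\label{prop:hat}
Suppose that the negative entries of $w$ form a non-empty decreasing sequence with consecutive positions and consecutive values. Then $w$ has no bad cut other than the origin if and only if $\hat w\in\A$.
\end{proposition}

\begin{proof}
An essential cut inside the NW quadrant would have two neighbours forming an increasing pair in that quadrant. So, by symmetry, we need only consider essential cuts in the closed NE quadrant. If the row just below such a cut contains some $P_i$ then $i=1$, and likewise for $-P_i$ and the column just to its left. In particular, a cut on the positive vertical axis has no point to its NW, and one on the positive horizontal axis has none to its SE. For a cut off the axes, the neighbours all belong to $\hat w$. Moreover $P_1$ is NW of it if any $P_i$ is, and $-P_1$ is SE of it if any $-P_i$ is. So if it is bad in $w$, it is bad in $\hat w$. Conversely, a bad cut of $\hat w$ has at least two points to its left and two below it, and restoring the other points of $w$ does not change its neighbours.
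\end{proof}

Thus an element of $B_n$ with exactly one negative entry is a Hultman element if and only if $\hat w\in\A$, and Proposition~\ref{prop:B} decides all other cases.

For type $D$ we need an obstruction to both of the properties under study. A \emph{split} of $w\in W$ is a pair $g,h\in W$ such that $wgh$ is weakly below $w$ in the Bruhat order but $wg$ is not, the spaces $\Mov(g)$ and $\Mov(h)$ are orthogonal, and each root in their sum lies in one of them.

\begin{lemma}\label{lem:split}
An element with a split is neither a Hultman element nor defined by incidences.
\end{lemma}

\begin{proof}
A geodesic from $wgh$ to $w$ would use only roots in $\Mov(g)$ or $\Mov(h)$. Both $h$ and the reflections of the second kind fix $\Mov(g)$ pointwise, so they do not affect the directions of the edges of the first kind. Omitting them leaves a directed path from $wg$ to $w$, a contradiction.

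Next, orthogonality gives $wgh-w=(wg-w)+(wh-w)$. If $w$ maximises $\langle\lambda,u\mu\rangle$ then so does $wgh$, and this identity forces $wg$ to do so too. Hence $wg\in\F(w)\setminus[\id,w]$.
\end{proof}

For the rest of this section $W=D_n$, with positive roots $e_j-e_i$ for $i<j$ in $\{\pm1,\dots,\pm n\}$, $i\neq -j$. An edge of the Bruhat graph is an \emph{exchange}: we swap the rows of two points that are not opposite, and do the same to their opposites. The exchange is \emph{upward} if the two points were increasing, and \emph{downward} otherwise. We denote the resulting order by $\preceq$, and note that $u\preceq w$ implies $u\le w$.

The same rule defines a graph on the odd signed permutations. Let $\tau$ swap $1$ and $-1$. It preserves the positive roots and the dominant vectors, so multiplication by $\tau$ on either side is an isomorphism between the two graphs. All our notions therefore extend to odd elements (maxima being taken over elements of the same parity), and the properties in question are shared by $w$, $\tau w$, $w\tau$ and $\tau w\tau$. This set contains exactly one \emph{standard} element, meaning one with $w(1)>0$ and $w^{-1}(1)>0$. For standard $w$, we write $Q$ for the point in column $1$ and $R$ for the point in row $1$.

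\begin{lemma}\label{lem:order}
If $w$ is tidy, $u$ has the same parity as $w$, and $u\le w$, then $u\preceq w$.
\end{lemma}

\begin{proof}
If both are odd, append the entry $-(n+1)$ to each. This preserves the hypotheses, and identifies the odd elements, in their order $\preceq$, with a coset of the standard parabolic subgroup $D_n$ of $D_{n+1}$. So suppose that both are even. By \cite[Theorem 8.2.8]{BB}, $u\preceq w$ if and only if $u\le w$ and the following holds for all $a,b\ge1$: if neither has a point in $[-a,a]\times[-b,b]$, and they have equally many points with $x<-a$ and $y>b$, then their numbers of points with $x<0$ and $y>b$ have the same parity.

Take such $a$ and $b$, and put $K_1=\{-a\le x<0,\ y>b\}$ and $K_2=\{x<-a,\ 0<y\le b\}$. As $w$ is tidy, it has no point in one of these two regions. As $\nu_u\le\nu_w$, the same region contains no point of $u$. For $K_1$ the conclusion is immediate, and for $K_2$ it follows because $u$ and $w$ have the same parity.
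\end{proof}

\begin{proposition}\label{prop:tidy}
A standard signed permutation with no split is tidy.
\end{proposition}

\begin{proof}
Otherwise there are $1<i<j$ with $w(i)<w(j)<-1$. Let $g$ and $h_1$ be the reflections in $e_j-e_i$ and $e_j+e_i$. Let $h_2$ be the downward exchange of $Q$ and $R$, or the identity if $Q=R$. Then $wg\succ w$, and $g$ and $h=h_1h_2$ satisfy the condition on roots. The entries of $wh_2$ in positions $1,i,j$ have signed pattern $(1,-3,-2)$, and $gh_1$ negates the last two. The downward exchanges
\[
(1,-3,-2),\quad(-3,1,-2),\quad(-1,3,-2),\quad(2,3,1),\quad(1,3,2)
\]
show that $wgh\preceq wh_2\preceq w$. So $(g,h)$ is a split.
\end{proof}

The remaining splits come from occurrences of basis elements of $\A$. The \emph{frame} of such an occurrence is the pair $41$ in $4231$ and $42513$, and the pair $52$ in $35142$ and $351624$. The other points form a sum $L\oplus L'$, where $L$ and $L'$ are decreasing sequences of length one or two. The \emph{gap} is the set of cuts that are NE of all of $L$ and SW of all of $L'$. It lies in the rectangle spanned by the frame.

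\begin{lemma}\label{lem:pattern}
Let $w$ be tidy and contain an occurrence of a basis element of $\A$. Suppose either that $L$ has no point in the SW quadrant, or that $L$ lies in the SW quadrant and $L'$ in the NE quadrant. Then $w$ has a split in each of the following cases.
\begin{enumerate}
\item[(i)] No two points of the occurrence are opposite.
\item[(ii)] The only opposite pair is the frame, which is $\{\pm P_1\}$; $w$ is standard; the occurrence misses rows $\pm1$; and the gap is above row $1$. The same holds with columns in place of rows and the gap right of column $1$.
\item[(iii)] The only opposite pair is $L=\{\pm P_1\}$, and $\hat w$ has an inner point.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe an auxiliary move. If $P_1=(-X,Y)$ and $I=(x,y)$ is inner, then exchanging $P_1$ with $I$, and then $(x,Y)$ with $(X,-y)$, produces the point $(X,Y)$. We call this \emph{flipping $P_1$ using $I$}. Both exchanges are downward, with rectangles $[-X,x]\times[y,Y]$ and $[x,X]\times[-y,Y]$.

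Define $g$ as follows. Make $L$ and $L'$ increasing by downward exchanges, except that in case (iii) we deal with $L$ by flipping $P_1$ using an inner point. There are now points at the SW and NE corners of the gap, and we exchange these. Let $h$ exchange the two points of the frame in cases (i) and (iii). In case (ii), where by symmetry we treat the row version, let $h$ exchange $P_1$ with $R$ if $R$ is a right point, and flip $P_1$ using $R$ if $R$ is inner.

The elements $g$ and $h$ move disjoint sets of coordinates. At least one of them permutes a set of columns containing no opposite pair, together with the mirror image of that set, so its moved space contains no $e_i$. The condition on roots follows.

The only upward exchange in $g$ increases $\nu$ by one on the gap and by one on its mirror image. The rectangles of the downward exchanges in $h$ cover the gap, and their mirror images cover its mirror image. So $wgh\le w$, and $wgh\preceq w$ by Lemma~\ref{lem:order}.

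It remains to find a cut $\xi$ in the gap such that $-\xi$ is outside the rectangles spanned by $L$ and by $L'$, for then $\nu_{wg}(\xi)>\nu_w(\xi)$. If $L$ lies in the SW quadrant, take the origin. Otherwise tidiness forces $L'$ into the NE quadrant, and we choose $\xi$ in the gap with both coordinates non-negative. Then $-\xi$ is not in the rectangle of $L'$. If it were in that of $L$, we would have $L=\{(-x,y),(x',-y')\}$ with $x>x'>0$ and $y'>y>0$. But then $(-x,y)$ and $(-x',y')$ would contradict tidiness.
\end{proof}

Now let $w$ be standard, with $k$ negative entries and no split. It is tidy by Proposition~\ref{prop:tidy}, and we determine its form using cases (i)--(iii) of Lemma~\ref{lem:pattern}. If $k=0$, then its entries form a member of $\A$, by (i).

Suppose that $k=1$. By (i), every occurrence of a basis element in $\hat w$ uses both $P_1$ and $-P_1$, as its first and least points. In $35142$ and $351624$ these two points form $L$, so by (iii) such an occurrence is possible only if $\hat w$ has no inner point. In $4231$ and $42513$ they form the frame, so by (ii) such an occurrence contains both $Q$ and $R$. The single point of $L$ is both leftmost and lowest in $L\oplus L'$, so in that case $Q=R=(1,1)$. Note that $(1,1)$, when present, is an inner point.

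Suppose that $k\ge2$. An inner point $I$ to the right of $-P_k$ would give an occurrence $P_1,-P_k,I,-P_1$ of $4231$. An upper point $U$ to the right of $-P_k$, with any right point $V$, would give an occurrence $P_1,-P_k,U,-P_1,V$ of $42513$. Both are excluded by (ii). Symmetrically, the inner points lie below $P_k$, and so do the right points if there is an upper point. Consequently, two inner points $I,I'$ would give an occurrence $P_1,-I,I',-P_2$ of $4231$. An inner point $I$, an upper point $U$ and a right point $V$ would give an occurrence $P_1,-I,U,-P_2,V$ of $42513$. Both of these are excluded by (i).

So if there is an inner point, it is unique, and after inverting $w$ if necessary there is no right point. Since $R$ is inner or right, it is the inner point. Hence the negative entries of $\tau w$ are $-1,-2,\dots,-(k+1)$, in that order. Applying (i) to the tidy element $\tau w$ shows that the pattern of its entries lies in $\A$.

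If there is no inner point, then $Q$ is upper and $R$ is right. By the above, $P_1,\dots,P_k$ occupy consecutive rows and columns. So $P_1$, $-P_2$ and the NE quadrant form a copy of $\hat w$, and $\hat w\in\A$ by (i). Finally, an upper point $U\ne Q$ and a right point $V\neq R$ would together give an occurrence $-R,P_1,-Q,U,-P_2,V$ of $351624$, again contrary to (i). We have proved the necessity of the conditions listed in the following theorem.

\begin{theorem}\label{thm:D}
An element of $D_n$ is a Hultman element if and only if it is defined by incidences. This happens if and only if the associated standard signed permutation $w$, with $k$ negative entries, has one of the following forms.
\begin{enumerate}
\item[(D0)] $k=0$, and the entries of $w$ form a member of $\A$.
\item[(D1)] $k=1$, $w(1)=1$, and deleting $(1,1)$ from $\hat w$ leaves a member of $\A$.
\item[(D2)] $k=1$, $w(1)\ne1$, and either $\hat w\in\A$, or $\hat w$ has no inner point and deleting either one of its first and least points leaves a member of $\A$.
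\item[(D3)] $k\ge2$, and for $v=\tau w$ or $v=\tau w^{-1}$, the negative entries of $v$ are $-1,-2,\dots,-(k+1)$ in that order and the pattern of $v(1),\dots,v(n)$ lies in $\A$.
\item[(D4)] $k\ge2$, the negative entries of $w$ are decreasing with consecutive positions and values, $\hat w\in\A$ has no inner point, and $\hat w$ has exactly one upper point or exactly one right point.
\end{enumerate}
\end{theorem}

\begin{proof}
An element not of these forms has a split, and so has neither property by Lemma~\ref{lem:split}. For $w$ of one of these forms, we construct a geodesic to $w$ from each $u\in\F(w)$, which gives both properties. We work one cycle at a time, as Hultman \cite{Hu} and Woo \cite{Wo} do in types $A$ and $B$. Taking $\lambda$ and $\mu$ of the form $e_p+\dots+e_n$ shows that, for $p,q\geq1$,
\begin{equation}\label{eq:incl}
\text{if $w$ (or $w^{-1}$) maps $\{p,\dots,n\}$ into $\{q,\dots,n\}$, then so does $u$ (or $u^{-1}$).}
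\end{equation}
Taking $\lambda=\mu=e_1+\dots+e_n$ shows that if $k\le1$, then $u$ has exactly $k$ negative entries.

\emph{Forms (D0)--(D2).} Let $\pi$ be the sequence of entries of $w$ if $k=0$, and $\hat w$ if $k=1$. Let $\HH$ be the set of permutations in the hull of $\pi$ which, if $k=1$, do not contain $(0,0)$, and which, for (D1), contain one of $(0,1)$, $(1,0)$ and $(1,1)$. By \eqref{eq:incl}, $u$ (or $\hat u$) lies in the hull of $\pi$. For (D1) we have $\tau w\tau=w$, so $\tau u\tau$ also has just one negative entry, and this gives the last condition. So $u$ (or $\hat u$) lies in $\HH$.

We claim that $\sigma\le\pi$ for all $\sigma\in\HH$. By \eqref{eq:fulton}, it suffices to show that $\sigma$ has at least as many points as $\pi$ to the SW of each bad cut $\xi$ of $\pi$. There is nothing to prove if $\pi\in\A$.

For (D1), the point $(1,1)$ must be a neighbour of $\xi$, since otherwise it lies SW of $\xi$ and $\xi$ remains bad when it is deleted. A bad cut has at least two points to its left and two below it, so $(1,1)$ is SW of $\xi$. By symmetry, say that $\xi$ is just right of column $1$. The first point must then be NW of $\xi$, so $(1,1)$ is the only point to the SW. Hence $\xi=(\frac32,\frac32)$, and the last condition on $\HH$ gives what we need.

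For (D2) with no inner point, each of the first and least points must be a neighbour of $\xi$, or the only point to its NW or SE, since deleting it destroys the bad cut. If the first point were the only point to the NW, then the upper point $Q$ would be right of $\xi$, leaving no point to the SW. So the first point is a neighbour, and symmetrically so is the least point. Thus $\xi$ is just above the first point and just right of the least, and these are the only points to its SW. The points of $\sigma$ in column $0$ and row $0$ are distinct, and they are SW of $\xi$ because they lie in the hull. This proves the claim.

Now take $\sigma\in\HH$ with $\sigma\neq\pi$. For each cycle $Z$ of $\sigma^{-1}\pi$, the permutation agreeing with $\sigma$ on $Z$ and with $\pi$ elsewhere lies in $\HH$. (For (D1), it either retains $(1,1)$ or contains the points of $\sigma$ in both column $1$ and row $1$.) Hence $\sigma|_Z\le\pi|_Z$ for every $Z$. In a non-trivial cycle, take the first edge of a directed path from $\sigma|_Z$ to $\pi|_Z$. This gives an edge $\sigma\to\sigma'$ that reduces $\ell_T(\sigma^{-1}\pi)$. Summing over the cycles shows that $\sigma'\le\pi$, and $\sigma<\sigma'\le\pi$ implies $\sigma'\in\HH$. By induction there is a geodesic from $\sigma$ to $\pi$ in the symmetric group. This settles (D0).

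If $k=1$, the geodesic from $\hat u$ to $\hat w$ avoids $(0,0)$, and so lifts to a path of upward exchanges from $u$ to $w$: we read column $0$ as the column of the current NW point. To see that this path is a geodesic, let $i$ and $j$ be the positions of the negative entries of $u$ and $w$. If $uy=wy$ for some $y\in\mathbb{R}^n$, then summing coordinates gives $y_i=y_j$. Putting $y_0=-y_i$ extends $y$ to a vector on which $\hat u$ and $\hat w$ agree. They also agree on the all-ones vector, which does not arise in this way. So $\ell_T(\hat u^{-1}\hat w)\le\ell_T(u^{-1}w)$, as required.

\emph{Forms (D3) and (D4).} For (D3), replace $w$ by $v$. For (D4), invert if necessary so that there is exactly one right point. Now $w$ is tidy, and if it has $m$ negative entries, then $P_1$ lies in row $m$ or $m+1$. So a permutation in the hull of $w$ has at most $m+1$ points in the NW quadrant. Moreover $w$ has no bad cut except possibly the origin. For (D3) this follows from Proposition~\ref{prop:B}, since $0$ may be prepended, and for (D4) from Proposition~\ref{prop:hat}.

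Each $u\in\F(w)$ lies in the hull of $w$. Indeed, a cut with no point of $w$ to its NW is above $P_1$ or left of $P_1$. In the first case we may move it right until it is weakly right of the vertical axis, and in the second case down until it is weakly below the horizontal axis, keeping the region to its NW empty. Then \eqref{eq:incl} shows that $u$ has no point in this region. Empty regions to the SE follow by symmetry.

It now suffices to show that, for any signed permutation $u\neq w$ in the hull and of the same parity as $w$, some upward exchange with root in $\Mov(u^{-1}w)$ stays in the hull. This space contains $e_j-e_i$ whenever $i$ and $j$ are in the same cycle of $u^{-1}w$ on $\{\pm1,\dots,\pm n\}$.

Suppose first that there is a non-trivial cycle $Z\ne-Z$. Let $\sigma$ agree with $u$ on $Z$ and with $w$ elsewhere, and let it have $m+\delta$ points in the NW quadrant. It has equally many in the SE quadrant, so making the same replacement on $-Z$ as well gives a permutation with $m+2\delta$ points in the NW quadrant. Both permutations lie in the hull, so $\delta\le0$, and $\sigma\le w$ by \eqref{eq:fulton}. Hence $u|_Z<w|_Z$. The first edge of a directed path from $u|_Z$ to $w|_Z$ stays in the hull of $w|_Z$, and so in that of $w$. With its mirror image, it is the required exchange.

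Otherwise every non-trivial cycle is its own opposite. Let $Z$ be their union, so that $e_i\in\Mov(u^{-1}w)$ for all $i\in Z$. By parity, $u$ has at most $m$ points in the NW quadrant, so $u\le w$ and $u|_Z<w|_Z$. These restrictions are signed permutations of the same parity, and $w|_Z$ is tidy. By Lemma~\ref{lem:order} a path of upward exchanges joins them, and its first edge is again as required.
\end{proof}

\section{Enumerating Hultman elements}

Let $a_n$, $b_n$ and $d_n$ be the numbers of Hultman elements in $S_n$, $B_n$ and $D_n$, and let $f=\sum_{n\ge0}a_nx^n$, with $a_0=1$. It is convenient to put
\[
z=\frac{1-\sqrt{1-4x}}{2},\qquad C=\frac1{1-z},\qquad c=C-1=zC,\qquad \Delta=1-5z+5z^2-2z^3.
\]
Then $x=z(1-z)$, and the Catalan series $C=\sum C_kx^k$ counts both $\Av(312)$ and $\Av(231)$.

We take the following facts from \cite[Section 4]{AB}. The class $\A$ is closed under sums, and for non-empty $\alpha,\beta$ we have $\alpha\ominus\beta\in\A$ if and only if $\alpha\in\Av(312)$ and $\beta\in\Av(231)$. If a member of $\A$ has a skeleton of length at least four, then either that skeleton begins with $2$ (\emph{type N}) or it has $1$ in the second position (\emph{type S}). Inversion interchanges the two types. In either type, the interval $\alpha$ inflating the first point is an arbitrary non-empty member of $\Av(312)$, and the interval $\beta$ inflating the least point is an arbitrary non-empty member of $\Av(231)$, independently of each other and of the other intervals. So each type has generating function $c^2\eta$, where $\eta$ accounts for the remaining points. In terms of $z$, the formulae of \cite{AB} read
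\[
\eta=\frac{z^2}{1-4z+z^2},\qquad f=\frac{1-4z+z^2}{\Delta}.
\]
The sum indecomposable members of $\A$ are therefore counted by $1-1/f=z(1+\eta)$. In type N, $\alpha$ is immediately above $\beta$, and they are separated by a non-empty sequence $\mu$ of larger entries. In type S, $\beta$ immediately follows $\alpha$.

Type $B$ can be dealt with at once. There are $a_n$ members of $\A$ of length $n+1$ that begin with $1$ and, by prepending, $a_n$ that begin with $2$. Hence there are $a_n+(a_{n+1}-a_n)$ Hultman elements with at most one negative entry. For $k\ge2$ negative entries, each of the two alternatives in Proposition~\ref{prop:B} gives $a_{n+1}-2a_n$ elements in total. Both hold precisely when $0,w(1),\dots,w(n)$ has pattern $(1\ominus\beta)\oplus\rho$, with $\beta\in\Av(231)$ of length $k$ and $\rho\in\A$. So for $n\geq 1$,
\begin{equation}\label{eq:b}
b_n=3a_{n+1}-4a_n-\sum_{k=2}^nC_k\,a_{n-k}.
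\end{equation}

Type $D$ requires some further series. Let $T_m$ count the members of $\A$ in which $m,m-1,\dots,1$ occur in that order. Call a permutation \emph{hollow} if it has upper and right points but no inner point, and give a hollow permutation of length $n$ the weight $x^{n-2}$. Let $H$ count the hollow members of $\A$, and $H_1$ those among them with exactly one upper point or exactly one right point. Let $H^*$ count the hollow permutations from which deleting either one of the first and least points leaves a member of $\A$.

\begin{proposition}
For $m\ge1$, $T_m=\bigl((1-3z+z^2)z^m-zx^m\bigr)/\Delta$.
\end{proposition}

\begin{proof}
By prepending, $xT_m$ counts the members of $\A$ that begin with $m+1$ and whose smaller entries decrease. The first sum component of such a permutation cannot have type S. It is either $\alpha\ominus1$ with $\alpha\in\Av(312)$, or of type N with $\beta$ decreasing. A member of $\Av(312)$ beginning with $i$ consists of the entries $i,\dots,1$, each followed by a possibly empty $312$-avoiding block, with each block above all earlier entries. These are counted by $(xC)^i=z^i$. Hence
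\[
xT_m=f\Bigl(xz^m+\eta\sum_{i=1}^mz^ix^{m-i+1}\Bigr),
\]
and the formula follows using $z-x=z^2$.
\end{proof}

\begin{proposition}
With $\eta_1=z(1+\eta)-x$, we have
\[
H=f(c^2+2Cc\eta),\qquad H_1=f\bigl(2(cx+Cx\eta+c\eta_1)-x^2-2x\eta_1\bigr).
\]
\end{proposition}

\begin{proof}
Only the first sum component is restricted, and the others contribute the factor $f$. Whether that component is $\alpha\ominus\beta$ or of type N or S, it has no inner point exactly when $\alpha=1\oplus\alpha'$ and $\beta=1\oplus\beta'$. (In the first case, this makes the skew decomposition unique.) In the skew case the upper points are $\alpha'$ and the right points are $\beta'$. In type N the upper points are $\alpha'$ and $\mu$, and the right points are $\beta'$. This gives $H$.

The type N permutations with $|\alpha|=|\beta|=|\mu|=1$ are the sum indecomposable members of $\A$, other than $231$, with first entry $2$ and third entry $1$. Deleting these two entries is a bijection onto the sum indecomposable members of $\A$ of length at least two, since they can be restored by the inverse form of prepending followed by prepending. So the part of $\eta$ with $|\mu|=1$ is $\eta_1$. The components with exactly one right point are therefore counted by $cx$, $Cx\eta$ and $c\eta_1$ in the skew, N and S cases. By symmetry the total is the same for exactly one upper point. Those with exactly one of each are counted by $x^2+2x\eta_1$.
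\end{proof}

\begin{proposition}
With $\phi=cC^2$ and $\psi=c^2C^2$, we have
\[
H^*=f\bigl((1-x)\phi^2+2zc\psi+2\eta(\phi^2+c\phi+2c\psi)\bigr).
\]
\end{proposition}

\begin{proof}
Call $i\ge1$ a \emph{site} of $\rho\in\A$ if inserting a new least entry after position $i$ gives a member of $\A$. Marking that place with a bar, this means that $\rho$ contains none of
\[
312|,\qquad 24|31,\qquad 314|2,\qquad 24|513.
\]
By deleting both the first and least points, we see that $H^*$ counts the triples $(\rho,i,j)$ in which $i$ is a site of $\rho$, $j$ is a site of $\rho^{-1}$, and the first $i$ entries of $\rho$ all exceed $j$. These $i$ entries and the $j$ least entries lie in the first sum component. So, at the cost of a factor $f$, we take $\rho$ to be sum indecomposable. It is then $\alpha\ominus\beta$, or of type N or S, and the bar comes before the least entry. There are three possibilities.

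\begin{enumerate}
\item[(a)] \emph{If $i\le|\alpha|$, then $i$ is a site exactly when $\alpha$ avoids $13|2$.} As $\alpha$ is an interval, the first and third barred patterns would put $312$ in $\alpha$, and the other two would put $13|2$ there. Conversely, $13|2$ together with an entry of $\beta$ forms $24|31$.
\item[(b)] \emph{If the bar is inside $\beta$ or just before it, then $i$ is a site exactly when the part of $\beta$ before the bar is decreasing.} The new entry forms an interval with $\beta$, and the condition is that this interval avoids $231$.
\item[(c)] \emph{In type N, no bar strictly inside $\mu$ gives a site.} Write $\mu=\mu_1|\mu_2$. Since the skeleton is simple, $\alpha\mu_1$ is not an interval, so some later entry lies between $\alpha$ and $\max\mu_1$ in value. If $\mu_2$ contains such an entry we obtain $24|31$, and otherwise we obtain $24|513$.
\end{enumerate}

We count the pairs $(\alpha,i)$ in (a). Suppose that $r$ entries of $\alpha$ after the bar are smaller than the largest entry before it. Avoiding $312$ and $13|2$ forces them to be $r,\dots,1$, in that order. The prefix is then any non-empty member of $\Av(312)$, and the larger entries form $r+1$ possibly empty $312$-avoiding blocks, in increasing order, separated by $r,\dots,1$. So the pairs are counted by $\sum_{r\ge0}cCz^r=\phi$.

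We also need such pairs together with a number $j'\ge1$ for which the $j'$ least entries of $\alpha$ are decreasing and follow the bar. This just says $j'\le r$, so these are counted by $\sum_r r\,cCz^r=\psi$. Here $\alpha$ is skew indecomposable exactly when its last block is non-empty, and those cases are counted by $\psi c/C=z\psi$.

Let $\rho$ have type N. We apply (a) and (b) to $\rho^{-1}$ to find the possible $j$. The four cases
\[
i\le|\alpha|\text{ and }j\le|\beta|;\qquad i=|\alpha\mu|;\qquad j>|\beta|;\qquad i>|\alpha\mu|
\]
are exhaustive by (c). They are disjoint, because $j>|\beta|$ forces $i<|\alpha|$. They contribute $\eta\phi^2$, $\eta c\phi$, $\eta c\psi$ and $\eta c\psi$. Type S contributes the same total.

Finally, let $\rho=\alpha\ominus\delta\ominus\beta$, where now $\alpha$ and $\beta$ are skew indecomposable and $\delta$ is decreasing and possibly empty. The cases $j>|\delta\beta|$ and $i>|\alpha\delta|$ each contribute $zc\psi$. In the remaining case, $\delta$ consists of a part among the first $i$ entries, a free middle part, and a part among the $j$ least entries. The portion of $\rho$ before the middle part, with $i$ marked, is counted by $(1-x)\phi$, since appending an arbitrary decreasing sequence below it yields each pair counted by $\phi$ once. The same holds for the portion after the middle part. So this case contributes $((1-x)\phi)^2/(1-x)$.
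\end{proof}

\subsection{Completing the enumeration}

A standard signed permutation $w$ represents one element of $D_n$ if $w(1)=1$, and two otherwise. Let $n\ge2$. Then (D0) contributes $2a_n-a_{n-1}$ elements and (D1) contributes $a_n-a_{n-1}$.

For (D2) with $\hat w\in\A$, we count the members of $\A$ of length $n+1$ whose first entry is at least $3$, whose entry $1$ is in position at least $3$, and whose second entry is not $2$. The first two conditions leave $a_{n+1}-3a_n+a_{n-1}$ permutations. If one of these has second entry $2$, then that is its only inner point (to avoid $4231$), and it does not have both upper and right points (to avoid $42513$). So it or its inverse begins with $32$, and by prepending there are $2a_{n-1}-a_{n-2}$ of these. Subtracting and doubling, the cases so far contribute $2a_{n+1}-3a_n-4a_{n-1}+2a_{n-2}$ in total. The remaining elements of form (D2) have $\hat w$ hollow and outside $\A$, and are counted by $2x(H^*-H)$.

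For (D3), put $m=k+1$. The possible $v$ are counted by $T_m$, and those with $v(1)=-1$ by $xT_{m-1}$. So each of the two alternatives contributes $2T_m-xT_{m-1}$. Both hold exactly when $w$ is $1,-2,\dots,-m$ followed by positive entries with pattern in $\A$, and these elements are counted by $x^mf$. For (D4), $w$ is determined by $\hat w$ and any $k\ge2$, which gives $2x^2H_1/(1-x)$.

Substituting from the three propositions, the four contributions are
\begin{align*}
\sum_{n\ge2}(2a_{n+1}-3a_n-4a_{n-1}+2a_{n-2})x^n&=\frac{z^2(4-10z+7z^2-9z^3+8z^4-2z^5)}{(1-z)\Delta},\\
2x(H^*-H)&=\frac{2z^4(1-z+2z^2-z^3)}{(1-z)^3\Delta},\\
\sum_{m\ge3}(4T_m-2xT_{m-1}-x^mf)&=\frac{z^3}{\Delta}\left(\frac{2(1+z)(1-3z+z^2)}{1-z}-\frac{(1-z)^5}{1-x}\right),\\
\frac{2x^2H_1}{1-x}&=\frac{2z^4(1-z)(1-z-4z^2+3z^4-z^5)}{(1-x)\Delta}.
\end{align*}
Adding these, and summing \eqref{eq:b} over $n$, we obtain our main result.

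\begin{theorem}\label{thm:gf}
Let $z=(1-\sqrt{1-4x})/2$ and $\Delta=1-5z+5z^2-2z^3$. The generating functions for the Hultman elements of $B_n$ and $D_n$ are
\[
\sum_{n\ge1}b_nx^n=\frac{z(2-6z+6z^2-4z^3+z^4)}{(1-z)\Delta},\qquad
\sum_{n\ge2}d_nx^n=\frac{z^2\,p(z)}{(1-x)(1-z)^3\Delta},
\]
where
\begin{align*}
p(z)={}&4-21z+55z^2-108z^3+165z^4-167z^5\\
&+118z^6-77z^7+60z^8-39z^9+14z^{10}-2z^{11}.
\end{align*}
\end{theorem}

The first few coefficients are as follows.
\begin{center}
\begin{tabular}{c|rrrrrrr}
$n$&1&2&3&4&5&6&7\\\hline
$a_n$&1&2&6&23&101&477&2343\\
$b_n$&2&8&38&188&949&4843&24868\\
$d_n$&&4&23&127&665&3433&17698
\end{tabular}
\end{center}
Here $d_3=a_4$, as the isomorphism $D_3\cong S_4$ requires, and $b_3=48-10$ agrees with the ten excluded elements of $B_3$ listed in \cite{Wo}.

The only zero of $\Delta$ with $|z|\le\frac12$ is the simple zero $z_0\approx0.261016$, and none of the numerators vanishes there. So in $|x|<\frac14$ each of the three generating functions has a single singularity, a simple pole at $z_0(1-z_0)$. All three sequences are therefore asymptotic to constant multiples of $\gamma^n$, where $\gamma=1/(z_0(1-z_0))\approx5.1844$. The limits of $b_n/a_n$ and $d_n/a_n$ are approximately $11.39$ and $8.18$.

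\section{Conclusions}

Every element of a dihedral group is a Hultman element. So Theorem~\ref{thm:gf} and \cite{AB} together give the enumeration for every infinite family of irreducible finite reflection groups. We have not treated the six remaining groups $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$, in each of which the count is a finite problem.

In types $A$ and $D$, the Hultman elements are exactly those defined by incidences. We conjecture that this also holds in type $E$, but have not proved it: Lemma~\ref{lem:split} is independent of type, but our constructions of splits and geodesics are not. Outside the simply laced types the statement needs modification, since it already fails for the elements of length three in $B_2$. A guide to the general form is Woo's observation \cite{Wo} that, in types $A$ and $B$, the essential rank conditions of a Hultman element correspond to elements with only one reduced expression.

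\end{document}
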